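\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Mixed order systems beyond finite total curvature]{Classification of solutions to mixed order conformally invariant systems beyond finite total curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider solutions with $u\geq0$ of the planar system
\[
(-\Delta)^{\frac12}u=e^{pv},\qquad -\Delta v=u^4,\qquad p>0.
\]
Dai and Qin proved that a solution is a standard bubble if the total curvature $\int_{\R^2}u^4$ is finite and $u$ grows at most polynomially. We remove the second assumption and weaken the first. There is an absolute constant $\kappa>0$ such that every solution with $\liminf_{R\to\infty}R^{-\kappa}\int_{B_R}u^4<+\infty$ is a standard bubble. The statement is false with $\kappa=2$. Both results extend to $(-\Delta)^s$ for all $0<s<1$. The proof moves spheres inside a bounded domain which is selected by means of analytic capacity. Under finite total curvature, we also classify the solutions of the corresponding system in every dimension $n\geq2$ and of every order $0<s<\frac n2$, without growth or sign conditions on $u$.
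\end{abstract}
\maketitle

{\small\noindent{\bf Keywords:} Classification of solutions; Systems with mixed order; Infinite total curvature; Method of moving spheres; Analytic capacity.

\noindent{\bf 2020 MSC} Primary: 35J61; Secondary: 35B53, 35R11, 30C85.}

\section{Introduction}

\subsection{Mixed order conformally invariant systems in $\R^2$}
This paper deals with the system
\begin{equation}\label{PDE}
\begin{cases}
(-\Delta)^{s}u(x)=e^{pv(x)}, & x\in\R^2,\\
-\Delta v(x)=u^{\frac{2}{1-s}}(x), & x\in\R^2,
\end{cases}
\end{equation}
where $p>0$, $0<s<1$ and $u\geq0$. The model case is $s=\frac12$, in which the second equation reads $-\Delta v=u^4$. The operator $(-\Delta)^s$ on $\R^n$ has symbol $|\xi|^{2s}$. By a \emph{solution} we mean a pair of continuous functions with $\int_{\R^n}|u|(1+|x|)^{-n-2s}\dd x<+\infty$ that satisfies the equations in the sense of distributions. Classical solutions are included. Conversely, solutions with $u>0$ are smooth by local elliptic regularity.

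System \eqref{PDE} couples two conformally invariant equations. The first is $(-\Delta)^su=u^{\frac{n+2s}{n-2s}}$, whose positive solutions were classified by Caffarelli, Gidas and Spruck \cite{CGS} for $s=1$, and in integral form by Chen, Li and Ou \cite{CLO} and Li \cite{Li}. The second is the Liouville equation $-\Delta v=e^{2v}$ in $\R^2$, whose solutions with finite total curvature were classified by Chen and Li \cite{CL}. For the Liouville equation one can go beyond finite total curvature through Liouville's formula and Nevanlinna theory, see Eremenko \cite{E} and Eremenko, Gui, Li and Xu \cite{EGLX}. No such formula is known for \eqref{PDE}.

Dai and Qin \cite[Theorem 1.1]{DQ} classified the solutions of \eqref{PDE} with $s=\frac12$ under the two assumptions
\begin{equation}\label{old}
\int_{\R^2}u^4\dd x<+\infty,\qquad u(x)=O(|x|^K)\ \text{ at infinity for some }K,
\end{equation}
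and remarked that their method covers $0<s<1$. Coupled and more general nonlinearities were treated by Guo and Peng \cite{GP} and Peng \cite{P}. Related systems in $\R^3$ and $\R^4$ were studied by Yu \cite{Yu}, by Dai, Duan and Zhang \cite{DDZ}, and recently by Chen, Dai and Huang \cite{CDH}. As far as we know, all these works assume finite total curvature, together with a growth condition or a further integrability condition.

For $\mu>0$ and $x_0\in\R^n$, write
\[
U(x)=U_{\mu,x_0}(x):=\frac{\mu}{1+\mu^2|x-x_0|^2},
\]
and let $B_R:=B_R(0)$. Our main result is the following.

\begin{thm}\label{main}
For every $s\in(0,1)$ there exists $\kappa=\kappa(s)>0$ with the following property. Let $p>0$ and let $(u,v)$ be a solution of \eqref{PDE} such that $u\geq0$ and
\begin{equation}\label{hyp}
\liminf_{R\to+\infty}\frac1{R^{\kappa}}\int_{B_R}u^{\frac2{1-s}}\dd x<+\infty.
\end{equation}
Then, for some $\mu>0$ and $x_0\in\R^2$,
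\[
u=A\,U^{1-s},\qquad e^{pv}=4^s\frac{\Gamma(1+s)}{\Gamma(1-s)}A\,U^{1+s},\qquad A=\Big(\frac{4(1+s)}{p}\Big)^{\frac{1-s}2}.
\]
In particular, for $s=\frac12$ we have $u=(6/p)^{\frac14}U^{\frac12}$ and $v=\frac3{2p}\ln\big[(6/p)^{\frac16}U\big]$.
\end{thm}

We call these solutions \emph{standard bubbles}.

\begin{rem}
Let $s=\frac12$. Theorem \ref{main} is a gap theorem: either $\int_{\R^2}u^4=\frac{6\pi}p$, or $R^{-\kappa}\int_{B_R}u^4\to+\infty$. Neither condition in \eqref{old} is assumed. For example, \eqref{hyp} follows from each one of the conditions
\[
u\in L^r(\R^2)\ \text{ for some } 4\leq r\leq\tfrac8{2-\kappa};\qquad u=O\big(|x|^{-\frac12+\frac\kappa4}\big);\qquad v\geq-C(1+|x|)^\kappa.
\]
For the last one, note that the mean of $v$ over $\partial B_{2R}$ is at most $v(0)-\frac{\ln2}{2\pi}\int_{B_R}u^4$.
\end{rem}

Some restriction on the total curvature is necessary.

\begin{thm}\label{examples}
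Let $p>0$.

\emph{(i)} For every $s\in(0,1)$ and $c>0$, system \eqref{PDE} has a radial solution with $c\leq u\leq2c$ and $v\leq C-C^{-1}|x|^2$. Hence Theorem \ref{main} fails with $\kappa=2$.

\emph{(ii)} For every $s\in(0,\frac12)$, system \eqref{PDE} has a solution that depends only on $x_1$ and satisfies $0<u\leq C(1+|x_1|)^{2s-1}$. For this solution, $\int_{B_R}u^{\frac2{1-s}}$ is $o(R^2)$, and it is $O(R)$ if $s<\frac13$.
\end{thm}

\begin{rem}\label{open}
Our constant $\kappa$ is small, and we do not determine its optimal value. The best conceivable statement is that $\int_{B_R}u^{\frac2{1-s}}=o(R^2)$ forces a standard bubble. By Theorem \ref{examples}(ii) this is false for $s<\frac12$. For $s\geq\frac12$, and in particular in the model case, we have neither proved nor disproved it. It does hold among solutions of finite volume, $\int_{\R^2}e^{\frac{2pv}{1+s}}<+\infty$. Indeed, \eqref{riesz} below and the Hardy--Littlewood--Sobolev inequality then give $u-c_0\in L^{\frac2{1-s}}$ for a constant $c_0\geq0$. The hypothesis forces $c_0=0$, and Theorem \ref{main} applies.
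\end{rem}

We describe the main ideas in the proof of Theorem \ref{main}. If the total curvature is infinite, there is no asymptotic behavior at infinity from which to start the method of moving spheres. We therefore work at a single large scale. By \eqref{hyp} and a selection of P\'olya peak type, we find a ball that carries a large amount of curvature, while a wide annulus around it carries relatively little. That small part may still be highly concentrated. Tolsa's theorems on analytic capacity provide a domain $\Omega$ whose boundary lies in the annulus and avoids these concentrations. On $\partial\Omega$ the curvature of the inner ball gives a strict comparison between $v$ and its Kelvin transforms. An exponential estimate in the manner of Brezis and Merle \cite{BM} shows that this gain dominates the nonlocal error coming from $\R^2\setminus\Omega$. We can then move spheres through $\Omega$ from every center $a\in\partial B_1$. This gives $a\cdot\nabla v(0)>0$ for all unit vectors $a$, which is absurd. So the total curvature is finite, and it remains to apply Theorem \ref{thmn} below.

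\subsection{Extensions to $\R^n$ and to all orders}
For $n\geq2$ and $0<s<\frac n2$, consider
\begin{equation}\label{PDEn}
\begin{cases}
(-\Delta)^{s}u(x)=e^{pv(x)}, & x\in\R^n,\\
(-\Delta)^{\frac n2}v(x)=|u(x)|^{\frac{2n}{n-2s}}, & x\in\R^n.
\end{cases}
\end{equation}
If $n\geq3$ we assume $v=o(|x|^2)$ at infinity, as in the work of Lin \cite{Lin} and Wei and Xu \cite{WX} on the scalar equation of order $n$. If $n=2$ we assume nothing on $v$.

\begin{thm}\label{thmn}
Let $p>0$ and let $(u,v)$ be such a solution of \eqref{PDEn} with $u\in L^{\frac{2n}{n-2s}}(\R^n)$. Then, for some $\mu>0$ and $x_0\in\R^n$,
\[
u=A\,U^{\frac{n-2s}2},\qquad e^{pv}=4^s\frac{\Gamma(\frac n2+s)}{\Gamma(\frac n2-s)}A\,U^{\frac{n+2s}2},\qquad A=\Big(\frac{2^{n-1}(n-1)!\,(n+2s)}{p}\Big)^{\frac{n-2s}{2n}}.
\]
\end{thm}

For $n=2$ and $s=\frac12$, this already removes the growth and sign conditions from \cite[Theorem 1.1]{DQ}. For $n=4$, $s=1$ and $p=3$, it removes the assumption $\int e^{3v}<+\infty$ from \cite{Yu}. The proof keeps the scheme of \cite{DQ}, where the method of moving spheres \cite{LZhu,LZ,Li} is applied to an integral system and the total curvature is compared with its critical value. The difference is that we need no pointwise asymptotics.

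Section 2 contains the proof of Theorem \ref{thmn}. Theorem \ref{main} is proved in Section 3 and Theorem \ref{examples} in Section 4. The letter $C$ stands for positive constants that can change between occurrences.

\section{Proof of Theorem \ref{thmn}}

Throughout the paper we set
\[
\sigma:=n-2s,\qquad q:=\frac{2n}{\sigma},\qquad \alpha_*:=n+2s.
\]
Let $c_{n,s}|x|^{-\sigma}$ and $c_n\ln\frac1{|x|}$ be the fundamental solutions of $(-\Delta)^s$ and $(-\Delta)^{\frac n2}$. We replace $(u,v)$ by $(\theta u,\,pv+\ln(\theta c_{n,s}))$, where $\theta=(pc_n)^{1/q}$. The system becomes
\begin{equation}\label{norm}
c_{n,s}(-\Delta)^su=e^v,\qquad c_n(-\Delta)^{\frac n2}v=|u|^q.
\end{equation}
In this section $\alpha:=\int_{\R^n}|u|^q\dd x<+\infty$.

\begin{lem}\label{rep}
We have $u>0$, and $(u,v)$ solves the system
\begin{equation}\label{IE}
u(x)=\int_{\R^n}\frac{e^{v(y)}}{|x-y|^\sigma}\dd y,\qquad
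v(x)=b\ln|x|+\int_{\R^n}\ln\Big[\frac{1+|y|}{|x-y|}\Big]u^q(y)\dd y+k
\end{equation}
with $b=0$ and some $k\in\R$.
\end{lem}

\begin{proof}
Fix $0\leq\phi\in C_0^\infty(\R^n)$ with $\phi=1$ on $B_1$. Testing the first equation with $\phi(\cdot/R)$ gives
\[
\int_{B_R}e^v\dd y\leq C\|u\|_{L^q}\big\|(-\Delta)^s[\phi(\cdot/R)]\big\|_{L^{q'}}\leq CR^{\sigma/2}.
\]
Hence
\begin{equation}\label{weight}
\int_{\R^n}\frac{e^{v(y)}}{(1+|y|)^\sigma}\dd y<+\infty.
\end{equation}
So $\bar u:=|\cdot|^{-\sigma}*e^v$ is continuous, and its mean over $B_R$ tends to $0$ as $R\to+\infty$. By density, the first equation holds for Schwartz test functions. Every $\psi$ with $\hat\psi\in C_0^\infty(\R^n\setminus\{0\})$ is $(-\Delta)^s$ of a Schwartz function, so $\int(u-\bar u)\psi=0$. Thus $u-\bar u$ is a polynomial. The mean of $|u-\bar u|$ over $B_R$ tends to $0$, and therefore $u=\bar u>0$.

Let $\zeta(x)$ be the second integral in \eqref{IE}. Since $|x-y|\leq(1+|x|)(1+|y|)$, we have $\zeta(x)\geq-\alpha\ln(1+|x|)$. Also, the mean of $|\zeta|$ over $B_R$ is $O(\ln R)$. If $n=2$, the function $h:=v-\zeta$ is harmonic. If $n\geq3$, the argument above shows that $h$ is a polynomial, and $v=o(|x|^2)$ makes it affine. In both cases $e^h$ is subharmonic, and \eqref{weight} gives
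\[
e^{h(x)}\leq C\int_{B_1(x)}e^{v-\zeta}\dd y\leq C(2+|x|)^{\alpha+\sigma}.
\]
A harmonic function bounded above by $C\ln(2+|x|)$ is constant.
\end{proof}

For $\lambda>0$ and $x\neq0$, put $x^\lambda:=\lambda^2x/|x|^2$ and
\begin{equation}\label{kelvin}
u_\lambda(x):=\Big(\frac\lambda{|x|}\Big)^\sigma u(x^\lambda),\qquad v_\lambda(x):=v(x^\lambda)+\alpha_*\ln\frac\lambda{|x|}.
\end{equation}
Define
\[
\Xi_\lambda(x,y):=\frac{(|x|^2-\lambda^2)(|y|^2-\lambda^2)}{\lambda^2|x-y|^2},\qquad
K_\lambda:=\frac{1-(1+\Xi_\lambda)^{-\frac\sigma2}}{|x-y|^\sigma},\qquad G_\lambda:=\frac12\ln(1+\Xi_\lambda).
\]
Both kernels are positive when $x$ and $y$ lie on the same side of $\partial B_\lambda$. We have
\[
\frac{|x|}\lambda|x^\lambda-y|=\frac{|y|}\lambda|x-y^\lambda|=|x-y|(1+\Xi_\lambda)^{\frac12},\qquad G_\lambda(x,y^\lambda)=-G_\lambda(x,y).
\]
Let $\Sigma$ be $B_\lambda$ or $\R^n\setminus\overline{B_\lambda}$, and substitute $y\mapsto y^\lambda$ in the integrals over the complement of $\Sigma$. For $x\in\Sigma\setminus\{0\}$, the first and second equations in \eqref{IE} give respectively
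\begin{align}
u_\lambda(x)-u(x)&=\int_\Sigma K_\lambda(x,y)\big(e^{v_\lambda}-e^v\big)\dd y,\label{idu}\\
v_\lambda(x)-v(x)&=\int_\Sigma G_\lambda(x,y)\big(u_\lambda^q-u^q\big)\dd y+\beta\ln\frac\lambda{|x|},\qquad\beta:=\alpha_*-\alpha+2b.\label{idv}
\end{align}

\begin{lem}\label{sweep}
Let $u,v\in C(\R^n\setminus\{0\})$ solve \eqref{IE} in $\R^n\setminus\{0\}$, with $\alpha=\int u^q<+\infty$ and $\beta\geq0$. Suppose that $u$ and $e^v$ are bounded near the origin. Then $\beta=0$, and $u_\lambda\equiv u$ for some $\lambda>0$.
\end{lem}

\begin{proof}
Let $S_\lambda:=\{x\in B_\lambda\setminus\{0\}: v_\lambda(x)<v(x)\}$ and $m_\lambda:=\sup_{B_\lambda\setminus\{0\}}(v-v_\lambda)^+$. Fix $\Lambda>0$ and let $\lambda\leq\Lambda$. In $B_\lambda\times B_\lambda$ we have $G_\lambda\leq\ln\frac{2\Lambda}{|x-y|}$, so $m_\lambda<+\infty$ by \eqref{idv}. By \eqref{idu},
\[
u(x)-u_\lambda(x)\leq m_\lambda\int_{S_\lambda}\frac{e^{v(y)}}{|x-y|^\sigma}\dd y\leq C_\Lambda|S_\lambda|^{\frac{2s}n}m_\lambda\qquad\text{in }B_\lambda\setminus\{0\}.
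\]
Inserting $u^q-u_\lambda^q\leq qu^{q-1}(u-u_\lambda)^+$ in \eqref{idv}, we get $m_\lambda\leq C_\Lambda|S_\lambda|^{\frac{2s}n}m_\lambda$. So $S_\lambda$ is empty whenever $\lambda\leq\Lambda$ and $|S_\lambda|$ is sufficiently small. In particular,
\[
\bar\lambda:=\sup\{\lambda>0: S_t=\emptyset\text{ for all }0<t\leq\lambda\}>0.
\]
If $\bar\lambda=+\infty$, then \eqref{idu} gives $u_\lambda\geq u$ in $B_\lambda\setminus\{0\}$ for every $\lambda$. This says that $|x|^{\sigma/2}u(x)$ is nondecreasing along rays. Then $u^q\geq c|x|^{-n}$ for $|x|\geq1$ with some $c>0$, contrary to $\alpha<+\infty$.

So $\bar\lambda<+\infty$, and $v_{\bar\lambda}\geq v$, $u_{\bar\lambda}\geq u$ in $B_{\bar\lambda}\setminus\{0\}$. If $\beta>0$ or $u_{\bar\lambda}\not\equiv u$, then \eqref{idv} gives $v_{\bar\lambda}>v$ throughout this set. It follows that $|S_\lambda|\to0$ as $\lambda\downarrow\bar\lambda$. Hence $S_\lambda=\emptyset$ for $\lambda$ slightly larger than $\bar\lambda$, a contradiction.
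\end{proof}

We now distinguish two cases.

\medskip
\noindent\emph{Case (i)} $\alpha>\alpha_*$. Let $(u_1,v_1)$ be the transform \eqref{kelvin} with $\lambda=1$. A change of variables shows that $\int u_1^q=\alpha$ and that $(u_1,v_1)$ solves \eqref{IE} with $b=\alpha-\alpha_*>0$. For this pair, $\beta=\alpha-\alpha_*>0$.

We check that $u_1$ and $e^{v_1}$ are bounded near $0$, using the argument of \cite{BM}. Fix $r>\frac n{2s}$, and choose $\delta<\frac12$ so small that $m:=\int_{B_{2\delta}}u_1^q<\frac nr$. For $0<|x|<\delta$,
\begin{equation}\label{v1}
v_1(x)\leq C+\int_{B_{2\delta}}\ln\Big[\frac1{|x-y|}\Big]u_1^q(y)\dd y.
\end{equation}
Jensen's inequality gives $e^{rv_1(x)}\leq C\int_{B_{2\delta}}|x-y|^{-rm}u_1^q(y)\dd y$, so $e^{v_1}\in L^r(B_\delta)$. Since $\sigma r'<n$, H\"older's inequality and the first equation in \eqref{IE} show that $u_1$ is bounded in $B_{\delta/2}$. By \eqref{v1}, $v_1$ is then bounded above near $0$. Lemma \ref{sweep} now yields $\beta=0$, so this case does not occur.

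\medskip
\noindent\emph{Case (ii)} $\alpha\leq\alpha_*$. Every translate of $(u,v)$ solves \eqref{IE} with $b=0$ and a suitable $k$. By Lemma \ref{sweep}, every point of $\R^n$ is the center of a sphere whose Kelvin transform fixes $u$. According to \cite[Lemma 11.1]{LZ}, a positive $C^1$ function with this property is a multiple of some $U_{\mu,x_0}^{\sigma/2}$.

Returning to the original unknowns, we have $u=AU^{\sigma/2}$ with $A>0$. Recall the classical identities
\[
(-\Delta)^sU^{\frac{n-2s}2}=4^s\frac{\Gamma(\frac n2+s)}{\Gamma(\frac n2-s)}U^{\frac{n+2s}2},\qquad(-\Delta)^{\frac n2}\ln U=(n-1)!\,(2U)^n.
\]
The first gives the stated formula for $e^{pv}$. The second then gives $A^q=\frac{n+2s}{2p}(n-1)!\,2^n$. Theorem \ref{thmn} is proved.\qed

\section{Proof of Theorem \ref{main}}

Now $n=2$, $\sigma=2-2s\in(0,2)$, $q=\frac2{1-s}$ and $\alpha_*<4$. We keep the normalization \eqref{norm}. Since $u\geq0$ and $(-\Delta)^su\geq0$, the Riesz decomposition theorem \cite[Theorem 1.30]{La} gives
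\begin{equation}\label{riesz}
u(x)=c_0+\int_{\R^2}\frac{e^{v(y)}}{|x-y|^\sigma}\dd y
\end{equation}
with a constant $c_0\geq0$. For $s=\frac12$, see also the proof of \cite[Lemma 2.1]{DQ}. We will take $\kappa<2$, so \eqref{hyp} forces $c_0=0$. Thus
\begin{equation}\label{sys}
u(x)=\int_{\R^2}\frac{\dd\omega(y)}{|x-y|^\sigma},\qquad-\Delta v=2\pi u^q,\qquad\text{where }\dd\omega:=e^v\dd y.
\end{equation}
We also write $\dd\nu:=u^q\dd y$. On a disc $B$ of radius $r$ we have $u\geq(2r)^{-\sigma}\omega(B)$, and hence
\begin{equation}\label{mass}
\omega(B)\leq Cr^{\frac\sigma2}\nu(B)^{\frac1q}.
\end{equation}

The heart of the proof is that a large amount of curvature cannot be isolated.

\begin{prop}\label{core}
There exists $\eps=\eps(s)\in(0,1)$ such that no solution of \eqref{sys} satisfies
\begin{equation}\label{iso}
N:=\nu(B_1)\geq\frac1\eps,\qquad\nu(B_{40}\setminus B_1)\leq\eps N,\qquad|\nabla h|\leq\eps N\ \text{ in }B_{12},
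\end{equation}
where $h(x):=v(x)+\int_{B_{40}}\ln|x-y|\dd\nu(y)$.
\end{prop}

We identify $\R^2$ with $\mathbb C$. The analytic capacity $\gamma(F)$ of a compact set $F$ is the supremum of $\lim_{z\to\infty}|z(f(z)-f(\infty))|$ over holomorphic functions $f$ on $\mathbb C\setminus F$ with $|f|\leq1$. For a general set, $\gamma$ is the supremum over its compact subsets. For a finite positive measure $\varrho$ with compact support, let
\[
\mathcal C_*\varrho(z):=\sup_{r>0}\Big|\int_{|y-z|>r}\frac{\dd\varrho(y)}{y-z}\Big|,\qquad M\varrho(z):=\sup_{r>0}\frac{\varrho(B_r(z))}r.
\]

\begin{lem}[\cite{T1,T2,T3}]\label{tolsa}
There is an absolute constant $C$ such that, for all $t>0$,
\[
\gamma\big(\{\mathcal C_*\varrho>t\}\cup\{M\varrho>t\}\big)\leq C\varrho(\mathbb C)/t.
\]
Moreover, every compact connected set $F$ satisfies $\gamma(F)\geq\frac14\operatorname{diam}F$.
\end{lem}

The bound for $\mathcal C_*$ is Tolsa's weak type inequality (\cite[Proposition 2.1]{T1} together with the comparability of $\gamma$ and $\gamma_+$ from \cite{T2}; see also \cite[Proposition 4.16 and Theorem 6.1]{T3}). The bound for $M$ follows from Vitali's covering lemma. The union is handled by the semiadditivity of $\gamma$ \cite{T2}. The last assertion is a classical consequence of Koebe's theorem.

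\begin{proof}[Proof of Proposition \ref{core}]
Suppose that \eqref{iso} holds. In this proof $C$ depends only on $s$, and $\eps$ is taken small in terms of $s$. Put
\[
\eta:=\sqrt\eps,\qquad T:=(\eps N)^{\frac1q}\geq1,\qquad\nu_0:=\nu|_{B_1},\qquad\nu_1:=\nu|_{B_{40}\setminus B_1},
\]
and $P_i(x):=\int\ln|x-y|\dd\nu_i(y)$. Then $v=h-P_0-P_1$, and $h$ is harmonic in $B_{40}$.

\medskip
\emph{Step 1. Choice of the domain.} The set $E:=\{\mathcal C_*\nu_1>\eta N\}\cup\{M\nu_1>\eta N\}$ is open, because $\nu_1$ has a bounded density. By Lemma \ref{tolsa}, $\gamma(E)\leq C\eta<\frac14$, so $E$ contains no curve of diameter at least $1$. Let $\Omega$ be the component of $B_{10}\cup E$ that contains $B_{10}$. A path in $\Omega$ from $B_{10}$ to a point outside $B_{11}$ would contain such a curve. Hence $B_{10}\subset\Omega\subset B_{11}$. Every $z\in\partial\Omega$ satisfies
\begin{equation}\label{good}
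10\leq|z|\leq11,\qquad\mathcal C_*\nu_1(z)\leq\eta N,\qquad\nu_1(B_r(z))\leq\eta Nr\quad\text{for all }r>0.
\end{equation}
No regularity of $\partial\Omega$ will be needed.

We claim that
\begin{equation}\label{lip}
P_1(x)-P_1(z)\leq4\eta N|x-z|\qquad\text{for all }z\in\partial\Omega,\ x\in\R^2.
\end{equation}
Let $r=|x-z|$. The left side is $\int\ln\big|1-\frac{x-z}{y-z}\big|\dd\nu_1(y)$. Since $\ln|1-\xi|\leq-\operatorname{Re}\xi+\frac12|\xi|^2$ for $\xi\in\mathbb C$, the region $|y-z|>r$ contributes at most
\[
r\,\mathcal C_*\nu_1(z)+\frac{r^2}2\int_{|y-z|>r}\frac{\dd\nu_1(y)}{|y-z|^2}\leq2\eta Nr.
\]
The remaining region contributes at most $\int_{B_r(z)}\ln\frac{2r}{|y-z|}\dd\nu_1(y)\leq2\eta Nr$. This proves \eqref{lip}.

\medskip
\emph{Step 2. The measure $\omega$ is small near $\partial\Omega$.} Fix $\tau=\tau(s)$ with $s<\tau<\min\{1,2s\}$. We show that
\begin{equation}\label{ext}
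\int_{\R^2}\big(|y-z|^{-\sigma}+|y-z|^{-\sigma-\tau}\big)\dd\omega(y)\leq CT\qquad\text{for all }z\in\partial\Omega.
\end{equation}

By Jensen's inequality and \eqref{mass}, the mean of $v$ over $B_1$ is at most $C+\ln N$. Averaging $h=v+P_0+P_1$ over $B_1$, we find
\[
h(0)\leq C+\ln N+N\ln2+\eps N\ln41.
\]
For $9\leq|y|<12$ we have $P_0(y)\geq N\ln8$ and $h(y)\leq h(0)+12\eps N$. Since $\ln4>1$ and $N\geq1/\eps$, it follows that
\begin{equation}\label{level}
v(y)\leq-N+\int\ln^+\frac1{|y-\xi|}\dd\nu_1(\xi)\qquad\text{for }9\leq|y|<12.
\end{equation}

Let $z\in\partial\Omega$, $0<r\leq\frac12$ and $y\in B_r(z)$. By \eqref{good}, the part of the last integral with $|\xi-z|\geq2r$ is at most $\int\ln^+\frac2{|\xi-z|}\dd\nu_1(\xi)\leq2\eta N\leq\frac N2$. Therefore
\[
v(y)\leq-\frac N2+Q(y),\qquad Q(y):=\int_{B_{2r}(z)}\ln\frac2{|y-\xi|}\dd\nu(\xi).
\]
The mass $m:=\nu(B_{2r}(z))$ satisfies $0<m\leq Nr$. So $Q/m>\frac1{2r}$ at the points of $B_r(z)$ where $v>0$. For $\xi\in B_1(z)$ and $t\leq2$, the disc $B_t(\xi)$ lies in $B_{40}\setminus B_1$, and \eqref{mass} gives $\omega(B_t(\xi))\leq CTt^{\sigma/2}$. By the inequalities of Chebyshev and Jensen,
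\begin{align*}
\omega\big(B_r(z)\cap\{v>0\}\big)&\leq e^{-\frac\sigma{8r}}\int_{B_r(z)}e^{\frac{\sigma Q}{4m}}\dd\omega\\
&\leq Ce^{-\frac\sigma{8r}}\sup_{\xi\in B_1(z)}\int_{B_2(\xi)}\frac{\dd\omega(y)}{|y-\xi|^{\sigma/4}}\leq CTe^{-\frac\sigma{8r}}.
\end{align*}
Also $\omega(B_r(z)\cap\{v\leq0\})\leq\pi r^2$. Hence $\omega(B_r(z))\leq CTr^2$ for $r\leq\frac12$. As $\sigma+\tau<2$, this bounds the part of \eqref{ext} over $B_{1/2}(z)$. The rest is controlled by
\[
\int_{|y-z|\geq\frac12}\frac{\dd\omega(y)}{|y-z|^\sigma}\leq C\inf_{B_{1/4}(z)}u\leq C\nu\big(B_{1/4}(z)\big)^{\frac1q}\leq CT.
\]

\medskip
\emph{Step 3. Strict comparison on $\partial\Omega$.} Fix $a\in\partial B_1$. From now on $x^\lambda$, $u_\lambda$, $v_\lambda$, $\Xi_\lambda$, $K_\lambda$ and $G_\lambda$ are taken with center $a$ instead of $0$. For $1\leq\lambda\leq|x-a|$, put
\[
w_\lambda:=v_\lambda-v,\qquad\ell_\lambda(x):=\ln\frac{|x-a|}\lambda,\qquad d_x:=|x-a|-\lambda.
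\]
We claim that
\begin{equation}\label{bdry}
w_\lambda(z)\geq\frac N{25}\ell_\lambda(z)\qquad\text{for }z\in\partial\Omega,\ 1\leq\lambda\leq|z-a|.
\end{equation}
Write $Z=z-a$, so that $9\leq|Z|\leq12$ and $z^\lambda=a+tZ$ with $t=\lambda^2/|Z|^2\in[\frac1{144},1]$. For $y\in B_1$, the vector $Y=y-a$ satisfies $|Y|\leq|Z|/4$. Hence
\[
|Z-Y|^2-|tZ-Y|^2=(1-t)\big[(1+t)|Z|^2-2Z\cdot Y\big]\geq\tfrac12(1-t)|Z|^2,
\]
and
\[
\ln\frac{|z-y|}{|z^\lambda-y|}\geq\frac12\Big(1-\frac{|tZ-Y|^2}{|Z-Y|^2}\Big)\geq\frac4{25}(1-t).
\]
Integrate against $\nu_0$, and use \eqref{lip}, \eqref{iso} and $|z-z^\lambda|\leq12(1-t)$. This gives
\[
v(z^\lambda)-v(z)\geq\Big(\frac4{25}-48\eta-12\eps\Big)N(1-t)\geq\frac N7(1-t).
\]
In our range of $t$ we have $\ell_\lambda(z)=\frac12\ln\frac1t\leq3(1-t)$. Thus $w_\lambda(z)\geq(\frac N{21}-\alpha_*)\ell_\lambda(z)$, and \eqref{bdry} follows because $N\geq1/\eps$.

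\medskip
\emph{Step 4. The inequality $w_\lambda\geq0$ improves itself.} Let $\lambda\geq1$ be such that $D_\lambda:=\Omega\setminus\overline{B_\lambda(a)}$ is nonempty. We show that
\begin{equation}\label{improve}
w_\lambda\geq0\ \text{ in }D_\lambda\quad\Longrightarrow\quad w_\lambda\geq\frac N{50}\ell_\lambda\ \text{ in }D_\lambda.
\end{equation}

Let $x\in D_\lambda$, $|y-a|>\lambda$ and $r=|x-y|$. Since $\lambda\leq|x-a|\leq12$ and $d_y\leq d_x+r$, we have $\Xi_\lambda\leq24d_x(d_x+r)(24+r)/r^2$. Consequently
\[
\Xi_\lambda\leq Cd_x(1+r^{-1})\quad\text{if }r\geq d_x,\qquad\qquad\Xi_\lambda\leq Cd_x^2r^{-2}\quad\text{if }r\leq d_x.
\]
Because $\sigma<2$, we have $K_\lambda\leq r^{-\sigma}\min\{1,\Xi_\lambda\}$. Considering the two ranges of $r$ separately, we obtain
\begin{align}
K_\lambda(x,y)&\leq Cd_x^\tau\big(r^{-\sigma}+r^{-\sigma-\tau}\big),\label{Kest}\\
G_\lambda(x,y)\,d_y^\tau&\leq Cd_x\,r^{\tau-1}\qquad\text{if also }y\in\Omega.\label{Gest}
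\end{align}
In \eqref{Gest} we used $G_\lambda\leq Cd_x/r$ and $d_y\leq2r$ when $r\geq d_x$, and $G_\lambda\leq C(d_x/r)^{1-\tau}$ and $d_y\leq2d_x$ when $r\leq d_x$.

Assume $w_\lambda\geq0$ in $D_\lambda$. Identity \eqref{idu} uses only the first equation in \eqref{sys}, and we apply it with $\Sigma=\{|y-a|>\lambda\}$. Let $z\in\partial\Omega$ be a point nearest to $x$. Then $|y-z|\leq2|x-y|$ for all $y\notin\Omega$. By \eqref{Kest} and \eqref{ext},
\[
u(x)-u_\lambda(x)\leq\int_{\Sigma\setminus\Omega}K_\lambda(x,y)\dd\omega(y)\leq CTd_x^\tau\qquad\text{for }x\in D_\lambda.
\]
Since $-\Delta v_\lambda=2\pi u_\lambda^q$, we deduce that
\[
-\Delta w_\lambda\geq-2\pi f\quad\text{in }D_\lambda,\qquad f(x):=CTu^{q-1}(x)\,d_x^\tau.
\]
The kernel $\frac1{2\pi}G_\lambda$ is a Green function of $\Sigma$. So $\psi(x):=\int_{D_\lambda}G_\lambda(x,y)f(y)\dd y$ is continuous and nonnegative on $\overline{D_\lambda}$, and $-\Delta\psi=2\pi f$ in $D_\lambda$. Note that $(1-\tau)q<2$, $\nu(\Omega)\leq2N$ and $d_x\leq12\ell_\lambda(x)$. By \eqref{Gest} and H\"older's inequality,
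\[
\psi(x)\leq CTd_x\int_\Omega\frac{u^{q-1}(y)}{|x-y|^{1-\tau}}\dd y\leq CTN^{1-\frac1q}d_x\leq C\eps^{\frac1q}N\ell_\lambda(x)\leq\frac N{50}\ell_\lambda(x).
\]
The function $w_\lambda+\psi-\frac N{25}\ell_\lambda$ is superharmonic in $D_\lambda$. It is nonnegative on $\partial D_\lambda$, by \eqref{bdry} and because $w_\lambda=\ell_\lambda=0$ on $\partial B_\lambda(a)$. The maximum principle gives \eqref{improve}.

\medskip
\emph{Step 5. Moving the spheres inward.} On the compact set
\[
X:=\{(x,\lambda):x\in\overline\Omega,\ 1\leq\lambda\leq|x-a|\}
\]
consider the continuous function
\[
W(x,\lambda):=-\alpha_*-2\int_0^1(\xi_t-a)\cdot\nabla v(\xi_t)\dd t,\qquad\xi_t:=a+\Big(\frac\lambda{|x-a|}\Big)^{2t}(x-a).
\]
It equals $w_\lambda(x)/\ell_\lambda(x)$ when $\lambda<|x-a|$. By \eqref{bdry} and continuity, $W(x,\lambda)\geq\frac N{25}$ whenever $x\in\partial\Omega$.

Suppose that $W\leq0$ somewhere in $X$, and take such a point $(x,\lambda)$ with $\lambda$ maximal. Then $x\in\Omega$, and so $x\in\overline{D_\lambda}$. By maximality and continuity, $W(\cdot,\lambda)\geq0$ in $D_\lambda$. Now \eqref{improve} gives $W(\cdot,\lambda)\geq\frac N{50}$ on $\overline{D_\lambda}$, a contradiction.

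Therefore $W>0$ in $X$. In particular,
\[
0<W(0,1)=2a\cdot\nabla v(0)-\alpha_*.
\]
This holds for every $a\in\partial B_1$. Adding the inequalities for $a$ and $-a$ gives $0<-2\alpha_*$, which is impossible.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{main}]
Take $\eps$ from Proposition \ref{core}, and let $\kappa:=\eps/20$. Write $\mathcal N(t):=\nu(B_t)$. By Theorem \ref{thmn}, it suffices to show that $\mathcal N$ is bounded. Suppose it is not, and fix $R_0\geq1$ with $\mathcal N(R_0)\geq1/\eps$. Below, constants may depend on the solution and on $R_0$, but not on $S$.

By \eqref{hyp}, there are arbitrarily large $S$ with $\mathcal N(S)\leq CS^\kappa$. Let $R$ maximize $t^{-2\kappa}\mathcal N(t)$ on $[R_0,S]$, and put $N:=\mathcal N(R)\geq1/\eps$. Comparison with $t=R_0$ gives $R^{2\kappa}\leq CN\leq CS^\kappa$. Thus
\begin{equation}\label{peak}
R\leq CS^{\frac12},\qquad\mathcal N(t)\leq N(t/R)^{2\kappa}\quad\text{for }R\leq t\leq S.
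\end{equation}
For large $S$ we have $40R\leq S/2$, and
\begin{equation}\label{c2}
\nu(B_{40R}\setminus B_R)\leq(40^{2\kappa}-1)N\leq\eps N.
\end{equation}

The function
\[
H(x):=v(x)+\int_{B_S}\ln\frac{|x-y|}{|y|}\dd\nu(y)
\]
is harmonic in $B_S$, and $H(0)=v(0)$. In $B_S$ we have
\[
H^+\leq e^v+\int_{B_S}\ln\frac{2S}{|y|}\dd\nu(y)\leq e^v+CS^\kappa\ln S.
\]
Moreover $\omega(B_S)\leq S^\sigma u(0)$ by \eqref{sys}. Since $|H|=2H^+-H$, the mean of $|H|$ over $B_S$ is at most $CS^\kappa\ln S$. The interior gradient estimate and \eqref{peak} yield
\[
R|\nabla H|\leq CS^{\kappa-\frac12}\ln S\leq\tfrac12\leq\tfrac12\eps N\qquad\text{in }B_{S/2},
\]
once $S$ is large. Again by \eqref{peak},
\[
\int_{B_S\setminus B_R}\frac{\dd\nu(y)}{|y|}=\int_R^\infty\frac{\mathcal N(\min\{t,S\})-N}{t^2}\dd t\leq\frac NR\int_1^\infty\frac{t^{2\kappa}-1}{t^2}\dd t=\frac{2\kappa}{1-2\kappa}\cdot\frac NR.
\]
The function $h_R(x):=v(x)+\int_{B_{40R}}\ln|x-y|\dd\nu(y)$ differs by a constant from $H(x)-\int_{B_S\setminus B_{40R}}\ln|x-y|\dd\nu(y)$. Therefore
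\begin{equation}\label{c3}
R|\nabla h_R|\leq\frac{\eps N}2+\frac{4\kappa N}{1-2\kappa}\leq\eps N\qquad\text{in }B_{12R}.
\end{equation}
The rescaled pair $\big(R^{\sigma/2}u(Rx),\,v(Rx)+\frac{\alpha_*}2\ln R\big)$ solves \eqref{sys}. By \eqref{c2} and \eqref{c3} it satisfies \eqref{iso}, contrary to Proposition \ref{core}.
\end{proof}

\section{Proof of Theorem \ref{examples}}

By the normalization \eqref{norm}, it is enough to solve \eqref{riesz} together with $-\Delta v=2\pi u^q$.

\medskip
\noindent\emph{Proof of (i).} Let $\mathcal X$ be the set of continuous radial functions $u$ with $c\leq u\leq2c$. It is complete in the supremum norm. For $u\in\mathcal X$ and a constant $L>0$, put
\[
v_u(x):=-L-2\pi\int_0^{|x|}t\ln\Big(\frac{|x|}t\Big)u^q(t)\dd t.
\]
Then $-\Delta v_u=2\pi u^q$ and $v_u\leq-L-\frac\pi2c^q|x|^2$. For $u,\tilde u\in\mathcal X$ we have
\[
|e^{v_u}-e^{v_{\tilde u}}|\leq Ce^{-L}|x|^2e^{-\frac\pi2c^q|x|^2}\|u-\tilde u\|_\infty,
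\]
with $C$ independent of $L$. For large $L$, the map $u\mapsto c+|\cdot|^{-\sigma}*e^{v_u}$ is therefore a contraction of $\mathcal X$ into itself. Its fixed point gives the required solution.

\medskip
\noindent\emph{Proof of (ii).} Here $1<\sigma<2$. Let $\delta:=2^{1-\sigma}(2-\sigma)e^{-\pi}$. Let $\mathcal Y$ be the closed convex set of even continuous functions $f:\R\to[0,1]$ with $f\geq\delta$ on $[-1,1]$, with the supremum norm. For $f\in\mathcal Y$ define
\[
g_f(t):=-2\pi\int_0^{|t|}(|t|-r)f^q(r)\dd r,\qquad J_f(t):=\int_\R\frac{e^{g_f(r)}}{|t-r|^{\sigma-1}}\dd r.
\]
The function $g_f$ is even and nonincreasing in $|t|$. It satisfies $|g_f'|\leq2\pi|t|$ and
\[
-\pi t^2\leq g_f(t)\leq-2\pi\delta^q(|t|-1)^+.
\]
Consequently $J_f(t)\leq J_f(0)$. Also, uniformly in $f$,
\begin{equation}\label{Jf}
J_f(0)\geq2e^{-\pi},\qquad|J_f'|\leq C,\qquad J_f(t)\leq C(1+|t|)^{1-\sigma}.
\end{equation}
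Put $I:=\int_{|r|>1}|r|^{1-\sigma}e^{g_f(r)}\dd r$. For $|t|\leq1$ we have $|t-r|\leq2\max\{1,|r|\}$, so
\[
\frac{J_f(t)}{J_f(0)}\geq\frac{2^{1-\sigma}(2e^{-\pi}+I)}{\frac2{2-\sigma}+I}\geq\delta.
\]
Thus $f\mapsto J_f/J_f(0)$ maps $\mathcal Y$ into itself. This map is continuous by dominated convergence, and its image is relatively compact by \eqref{Jf}. Schauder's theorem provides a fixed point $f$.

Let $C_\sigma:=\int_\R(1+t^2)^{-\sigma/2}\dd t<+\infty$, and set
\[
u(x):=f(x_1),\qquad v(x):=g_f(x_1)-\ln\big(C_\sigma J_f(0)\big).
\]
Then $-\Delta v=2\pi u^q$. Integrating first in $y_2$, we see that \eqref{riesz} holds with $c_0=0$. By \eqref{Jf}, $0<u\leq C(1+|x_1|)^{2s-1}$, and so
\[
\int_{B_R}u^q\dd x\leq CR\int_0^R(1+t)^{-\frac{2(1-2s)}{1-s}}\dd t.
\]
The right side is $o(R^2)$ for $s<\frac12$ and $O(R)$ for $s<\frac13$.\qed

\end{document}
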